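\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hK}{\widehat{K}}

\title{Simple Braces and Yang--Baxter Solutions\\ with Prescribed Automorphism Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite group is the automorphism group of infinitely many finite simple braces. Their orders can be taken of the form $p^aq^b$ for any two given distinct primes $p$ and $q$, whereas one prime does not suffice, even without simplicity. Furthermore, every finite group is the automorphism group of a finite simple involutive solution of the Yang--Baxter equation, and is the stabiliser of a Hopf--Galois structure of abelian type on a Galois extension of $\mathbb{Q}$.
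\end{abstract}

\tableofcontents

\section{Introduction}

W.~Rump \cite{Rump} defined braces as a tool for describing the involutive non-degenerate set-theoretic solutions of the Yang--Baxter equation. L.~Guarnieri and L.~Vendramin \cite{GV} later extended the theory to skew braces, whose additive group need not be abelian. These objects also govern the Hopf--Galois structures of C.~Greither and B.~Pareigis \cite{GP}; see the appendix of \cite{SV}. In that setting the automorphism group of a skew brace determines how many Hopf--Galois structures it produces \cite{NZ}.

The first non-trivial finite simple braces are due to D.~Bachiller \cite{Bac}. Many further families were found by D.~Bachiller, F.~Ced\'o, E.~Jespers and J.~Okni\'nski \cite{BCJO,CJO}, and F.~Ced\'o and J.~Okni\'nski \cite{CO} used simple braces to obtain simple solutions. The classification of simple braces, the classification of simple solutions, and the computation of automorphism groups of braces of prime power order all appear in L.~Vendramin's list of problems \cite{Ven}.

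Automorphism groups have so far been studied in particular families. K.~Nejabati Zenouz \cite{NZ} computed them for the skew braces of Heisenberg type of order $p^3$, and N.~Byott \cite{Byo} for the simple skew braces of order $p^pq$. Even the trivial group is delicate to realise. Recently C.~Tsang \cite{Tsa} found, for each odd prime $p$, a skew brace of order $2p^3$ with no non-trivial automorphism. Examples of order $qp^3$, where $q>1$ divides $p-1$, are given in \cite{Rigid}.

This leaves the general realisation problem, which R.~Frucht \cite{Fru} solved for graphs: \emph{which finite groups are automorphism groups of finite braces?} For groups in place of braces there are obstructions; for instance, no group has a cyclic automorphism group of order $3$. We show that for braces there are none. This remains true for simple braces, for orders involving any two prescribed primes, and for simple solutions. We know of no earlier theorem realising all finite groups, even by arbitrary skew braces.

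The rest of this section fixes terminology and states the results. Section \ref{S2} collects general facts, Section \ref{S3} studies an auxiliary brace, and Section \ref{S4} contains the main construction.

\subsection{Background}

A \emph{brace} is a set $B$ with an abelian group structure $+$ and a group structure $\circ$ such that
\[ a\circ(b+c)=a\circ b-a+a\circ c \quad\text{for all } a,b,c\in B. \]
It is \emph{trivial} if the two operations agree. We write $\Aut(B)$ for the group of bijections preserving both operations. The formula $\lambda_a(b)=a\circ b-a$ defines a homomorphism $\lambda:(B,\circ)\to\Aut(B,+)$.

A \emph{left ideal} is an additive subgroup stable under all the $\lambda_a$. An \emph{ideal} is a left ideal which is normal in $(B,\circ)$. The ideals are the kernels of brace homomorphisms, so for an ideal $I$ we have
\begin{equation}\label{Eideal}
\lambda_a(b)-b\in I\quad\text{for all } a\in I,\ b\in B.
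\end{equation}
The kernel of $\lambda$ is an ideal. A non-zero brace is \emph{simple} if its only ideals are $0$ and $B$.

By a \emph{solution} we mean a set $\cO$ with an involution $r$ of $\cO\times\cO$ which satisfies $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ and is non-degenerate. The last condition means that, writing $r(x,y)=(\sigma_x(y),\tau_y(x))$, all the maps $\sigma_x$ and $\tau_y$ are bijective. Homomorphisms of solutions are the maps compatible with $r$. A solution with more than one element is \emph{simple} if every surjective homomorphism from it is bijective or has a one-point image. Each $\lambda$-stable subset $\cO$ of a finite brace is a solution under
\begin{equation}\label{Esol}
r(x,y)=\bigl(\lambda_x(y),\ \lambda_{\lambda_x(y)}^{-1}(x)\bigr).
\end{equation}
We shall use the following result of \cite{CO}.

\begin{theorem}[F.~Ced\'o and J.~Okni\'nski]\label{TCO}
Let $B$ be a finite simple brace which is not trivial, and let $\cO$ be an orbit of the $\lambda$-action which generates $(B,+)$. Then the solution \eqref{Esol} on $\cO$ is simple.
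\end{theorem}

Finally, let $L/L_0$ be a finite Galois extension with group $G$. By \cite{GP}, its Hopf--Galois structures correspond to the regular subgroups of $\Sym(G)$ normalised by the left translations. The isomorphism class of the subgroup is the \emph{type} of the structure. The group $\Aut(G)$ permutes these structures by conjugation. A brace $B$ with $(B,\circ)=G$ gives such a structure, namely its group of additive translations, and the stabiliser of this structure in $\Aut(G)$ is $\Aut(B)$ \cite[Section 2.1]{NZ}.

\subsection{Summary of the main results}

Throughout, $p$ and $q$ are distinct primes and $\Gamma$ is a finite group.

\begin{theorem}\label{TA}
There are infinitely many non-isomorphic finite simple braces $B$, with additive group of exponent $pq$, such that $\Aut(B)\cong\Gamma$.
\end{theorem}
\begin{proof}
This is contained in Proposition \ref{Pmain}.
\end{proof}

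Thus there are simple braces of odd order with trivial automorphism group. Theorem \ref{TA} is best possible as regards the primes involved.

\begin{corollary}
Let $\pi$ be a set of primes. Every finite group is the automorphism group of a finite brace whose order has all its prime divisors in $\pi$ if and only if $|\pi|\geq2$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{TA} with Proposition \ref{Pp}.
\end{proof}

\begin{theorem}\label{TB}
There are infinitely many non-isomorphic finite simple solutions, with cardinalities of the form $p^aq^b$, whose automorphism group is isomorphic to $\Gamma$.
\end{theorem}
\begin{proof}
Take $B$ and $b_0$ as in Proposition \ref{Pmain}, and let $\cO$ be the $\lambda$-orbit of $b_0$. Its cardinality divides $|B|$. It generates $(B,+)$ and is stable under $\Aut(B)=\Gamma$. A simple trivial brace has prime order, so $B$ is not trivial and $\lambda$ is injective. By Theorem \ref{TCO} the solution is simple, and by Proposition \ref{Psol} its automorphism group is $\Gamma$. Since $|B|\leq|\cO|!$, these solutions are arbitrarily large.
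\end{proof}

\begin{corollary}
There is a Galois extension of $\mathbb{Q}$ of degree $p^aq^b$, with group $G$ say, which has a Hopf--Galois structure of abelian type whose stabiliser in $\Aut(G)$ is isomorphic to $\Gamma$.
\end{corollary}
\begin{proof}
For $B$ as in Theorem \ref{TA}, the group $G=(B,\circ)$ is soluble. By Shafarevich's theorem \cite[Chapter IX]{NSW} it is a Galois group over $\mathbb{Q}$. Take the structure given by $B$.
\end{proof}

\section{Preliminaries}\label{S2}

All groups are finite from now on.

\subsection{Braces and regular subgroups of holomorphs}

For an abelian group $A$, the holomorph $\Hol(A)=A\rtimes\Aut(A)$ is the group of affine permutations of $A$. We denote the linear part of $g\in\Hol(A)$ by $\lambda(g)$. When we speak of fixed vectors or submodules, we always refer to the action by linear parts.

Let $G\leq\Hol(A)$ be regular, and let $g_a$ be the element of $G$ with $g_a(0)=a$. Then $a\circ b=g_a(b)$ defines a brace $B$ on $A$, with $(B,\circ)\cong G$ and $\lambda_a=\lambda(g_a)$. Every brace arises in this way \cite{GV}. We compute automorphism groups as normalisers, as in \cite[Section 2.1]{NZ}:
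\begin{equation}\label{Eaut}
\Aut(B)=\{\varphi\in\Aut(A)\mid \varphi G\varphi^{-1}=G\}.
\end{equation}
For such a $\varphi$ we have $\varphi g_a\varphi^{-1}=g_{\varphi(a)}$. The normaliser of $G$ in $\Hol(A)$ is $G\rtimes\Aut(B)$.

We shall often use coprime action. If a group $R$ acts on an abelian group $M$ of order prime to $|R|$, then $M=M^R\oplus[M,R]$. Both projections are given by elements of the group ring, so they preserve every submodule.

The next observation shows that two primes are needed; compare the non-triviality results of \cite{Tsa}.

\begin{proposition}\label{Pp}
A brace of order $p^e$ with $e\geq2$ has an automorphism of order $p$. In particular, $C_q\times C_q$ is not the automorphism group of a brace of $p$-power order.
\end{proposition}
\begin{proof}
The $p$-group $G$ fixes a vector $s\in A$ of order $p$. Translation by $s$ commutes with $G$, so $\lambda_s$ normalises $G$. If $\lambda_s\neq1$, then a power of it is an automorphism of order $p$.

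If $\lambda_s=1$, then $G$ contains the translations by $\langle s\rangle$. As $G$ is a $p$-group, there is a non-zero $G$-invariant homomorphism $f:A/\langle s\rangle\to\langle s\rangle$. The map $1+f$ has order $p$. It conjugates $g_a$ to $g_a$ followed by translation by $f(a)$, so it lies in $\Aut(B)$.

Lastly, a brace of order at most $p$ has a cyclic automorphism group.
\end{proof}

\subsection{Automorphisms of solutions}

\begin{proposition}\label{Psol}
Let $B$ be a brace with $\lambda$ injective, and let $\cO$ be a $\lambda$-stable subset generating $(B,+)$. Then restriction is an isomorphism from the stabiliser of $\cO$ in $\Aut(B)$ onto $\Aut(\cO,r)$.
\end{proposition}
\begin{proof}
Only surjectivity needs proof. Every element of $B$ is a sum of elements of $\cO$, and $a+x=a\circ\lambda_a^{-1}(x)$, so $\cO$ generates $(B,\circ)$. Thus $\lambda$ identifies $(B,\circ)$ with the subgroup of $\Sym(\cO)$ generated by the $\lambda_x$ for $x\in\cO$.

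If $\pi\in\Aut(\cO,r)$, then $\pi\lambda_x\pi^{-1}=\lambda_{\pi(x)}$ on $\cO$. Hence $\pi$ extends to an automorphism $\varphi$ of $(B,\circ)$ with $\lambda_{\varphi(a)}=\pi\lambda_a\pi^{-1}$ on $\cO$. For $a\in B$ and $x\in\cO$ we find
\[ \varphi(a+x)=\varphi(a)\circ\pi\bigl(\lambda_a^{-1}(x)\bigr)=\varphi(a)\circ\lambda_{\varphi(a)}^{-1}\bigl(\pi(x)\bigr)=\varphi(a)+\varphi(x). \]
Therefore $\varphi$ is additive.
\end{proof}

\section{The auxiliary brace $S$}\label{S3}

Let $\zeta$ be a primitive $p$th root of unity over $\F_q$, and let $Q_0$ be the additive group of $\F_q(\zeta)$. It is an irreducible $\langle\zeta\rangle$-module, and $|Q_0|\geq3$. Choose a finite field $E\neq\F_p$ of characteristic $p$ containing a primitive $q$th root of unity. Fix $\theta\in E\setminus\F_p$ and a non-trivial homomorphism $\psi:Q_0\to E^\times$. Put
\[ V_0=\{u:\F_p\to E\},\qquad U_0=\F_p\oplus V_0,\qquad S_0=U_0\oplus Q_0,\qquad m=\dim_{\F_p}U_0. \]
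For $e\in Q_0$ and $v\in V_0$, define elements of $\Hol(S_0)$ by
\begin{align*}
\sigma_0(t,u,c)&=\bigl(t+1,\ i\mapsto u(i-1),\ \zeta c\bigr),\\
\delta_e(t,u,c)&=\bigl(t,\ i\mapsto\psi(\zeta^{-i}e)u(i),\ c+e\bigr),\\
\varepsilon_v(t,u,c)&=\bigl(t,\ i\mapsto u(i)+(\theta+t-i)v(i),\ c\bigr).
\end{align*}
Since $\theta\notin\F_p$, we may replace the coordinate $u(i)$ by $u(i)/(\theta+t-i)$. This leaves the formulae for $\sigma_0$ and $\delta_e$ unchanged, and turns $\varepsilon_v$ into translation by $v$. Also $\sigma_0\delta_e\sigma_0^{-1}=\delta_{\zeta e}$. Hence these maps generate a group
\[ K_0=V_0\rtimes\bigl(Q_0\rtimes\langle\sigma_0\rangle\bigr). \]
In the new coordinates $\varepsilon_v\delta_e\sigma_0^t$ sends $0$ to $(t,v,e)$. So $K_0$ is regular, and $S_0$ is a brace. Let $\cN_0$ be the normaliser of $K_0$ in $\Hol(S_0)$.

\begin{lemma}\label{L0}
The following hold.
\begin{enumerate}
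\item[(i)] The linear action of $K_0$ on $U_0$ is faithful and fixes no non-zero vector.
\item[(ii)] The group $K_0$ has trivial centre and is directly indecomposable, and its largest normal $p$-subgroup $O_p(K_0)$ is $V_0$.
\item[(iii)] If $g\in\cN_0$ and $\lambda(g)$ is a scalar on $U_0$, then $g=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $e\neq0$, then the $\zeta^{-i}e$ span $Q_0$. So $Q_0\rtimes\langle\sigma_0\rangle$ acts faithfully on $V_0$. Also $Q_0$ fixes no non-zero vector of $V_0$. Since $\lambda(\varepsilon_v)(t,u)=(t,u+tv)$, part (i) follows.

The same facts show that $V_0$ is its own centraliser and that $Z(K_0)=1$. As $\sigma_0$ acts non-trivially on $Q_0$, we have $O_p(K_0)=V_0$. Moreover $[V_0,Q_0]=V_0$ and $[Q_0,\sigma_0]=Q_0$. Thus the soluble group $K_0$ has abelianisation of order $p$, and so is directly indecomposable.

For (iii), let $k\in K_0$. Then $gkg^{-1}$ and $k$ have the same linear part on $U_0$, so they are equal by (i). Thus $g$ centralises $K_0$. On $U_0$ the map $g$ has the form $u\mapsto\rho u+w$ with $\rho\in\F_p^\times$. If $\rho\neq1$, its unique fixed point would be fixed by the transitive group $K_0$, which is impossible. So $\rho=1$, and $w=0$ by (i). On $Q_0$ the map $g$ commutes with all translations and with multiplication by $\zeta$, so it is the identity there too.
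\end{proof}

For $n\geq1$, let $S=S_0^n$ be the direct power, with regular group $K=K_0^n$. Its additive Sylow subgroups are $U=U_0^n$ and $S_q=Q_0^n$. We write $V=O_p(K)$ for the subgroup $V_0^n$ of $K$.

By the Krull--Remak--Schmidt theorem \cite[Section 3.3]{Rob}, a finite group with trivial centre has only one decomposition into directly indecomposable factors. So every automorphism of $S$ permutes the $n$ factors, and the normaliser of $K$ in $\Hol(S)$ is
\[ \cN=K\rtimes\Aut(S)=\cN_0\wr\Sym(n). \]

\begin{proposition}\label{Psub}
For each sufficiently large $d$ there is an $n=n(d)$ such that $\cN$, acting by linear parts, has at least $mn|Q_0|^2$ regular orbits on the set of $d$-dimensional subspaces of $U$. Moreover $n(d)/d\to\infty$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the set of subspaces of codimension $m$ in $\F_p^d$, and put $s=|\Sigma|$ and $n=\lfloor s/2\rfloor$. We have $p^{m(d-m)}\leq s\leq p^{md}$.

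Let $\rho\in\GL_d(\F_p)$ be non-scalar, and choose a basis $e_1,\dots,e_d$ with $\rho e_1=e_2$. Consider the graphs of the linear maps
\[ \langle e_1,e_{m+2},\dots,e_d\rangle\longrightarrow\langle e_2,\dots,e_{m+1}\rangle \]
which vanish on $e_1$. They contain $e_1$ but not $e_2$, so $\rho$ moves at least $s_0=p^{m(d-m-1)}$ members of $\Sigma$. It therefore stabilises at most $2^{s-s_0/2}$ subsets of $\Sigma$.

Now $\binom{s}{n}\geq2^s/(s+1)$, and $p^{d^2}2^{-s_0/2}\leq1/(2s+2)$ for large $d$. Hence at least $2^s/(2s+2)$ subsets of size $n$ are stabilised only by scalars. For large $d$ they form more than $mn|Q_0|^2$ orbits under $\GL_d(\F_p)$. Choose one subset from each of these orbits.

For a chosen subset $\Delta$, take surjections $f_1,\dots,f_n:\F_p^d\to U_0$ whose kernels are the members of $\Delta$, and put $f_\Delta=(f_1,\dots,f_n)$. This map is injective. Indeed, if a non-zero vector lay in all the kernels, then the transvections in its direction would stabilise $\Delta$.

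Suppose that $g\in\cN$ carries the image of $f_\Delta$ to that of $f_{\Delta'}$. Then $\lambda(g)f_\Delta=f_{\Delta'}\rho$ for some $\rho\in\GL_d(\F_p)$. Comparing the kernels of the components gives $\Delta'=\rho\Delta$. So $\Delta'=\Delta$ and $\rho$ is a scalar. The kernels are distinct, so $g$ preserves each factor. Each $f_i$ is surjective, so each component of $g$ acts on $U_0$ as the scalar $\rho$. By Lemma \ref{L0}(iii), $g=1$.
\end{proof}

\section{Simple braces with automorphism group $\Gamma$}\label{S4}

This section establishes the following, from which Theorems \ref{TA} and \ref{TB} were deduced.

\begin{proposition}\label{Pmain}
There are arbitrarily large braces $B$, with additive group of exponent $pq$, such that $B$ is simple, $\Aut(B)=\Gamma$, and some element $b_0$ fixed by $\Gamma$ generates $B$ as a left ideal.
\end{proposition}
\begin{proof}
The brace is constructed in Lemma \ref{Lbrace}. The three properties are Lemmas \ref{Lsimple}, \ref{Laut} and \ref{Lgen}.
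\end{proof}

We start from a semidirect product acting regularly on a set, and find a polynomial change of coordinates which makes the action affine. With a quadratic change of coordinates this is the device behind P.~Heged\H{u}s's regular subgroups \cite{Heg} and the asymmetric product of F.~Catino, I.~Colazzo and P.~Stefanelli \cite{CCS}, which was used to produce simple braces in \cite{BCJO,CJO}. A quadratic map is unchanged when its argument is multiplied by $-1$, and this gives an unwanted automorphism when $p$ is odd. We therefore combine cubic and quadratic terms.

Take a large integer $d$ with $q\mid p^d-1$, put $F=\F_{p^d}$, and take $n=n(d)$ from Proposition \ref{Psub}. We may assume that $n\geq|\Gamma|$ and that
\[ N=\dim U=mn\geq11d. \]
One more lower bound on $d$ is imposed in Lemma \ref{Lgen}. Embed $\Gamma$ in $\Sym(n)$ so that it acts regularly on the first $|\Gamma|$ points and fixes the others. Put
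\[ \hK=K\rtimes\Gamma\leq\cN,\qquad \sigma=(\sigma_0,\dots,\sigma_0),\qquad H=\langle\sigma\rangle\times\Gamma. \]
The cosets $gH$ in $\hK$ will be called \emph{clusters}. The group $K$ permutes the clusters transitively. The normal subgroup $V$ permutes them freely, since $V\cap H=1$.

Let $H$ act on $Q_0$, with $\sigma$ acting as $\zeta$ and $\Gamma$ acting trivially. Consider the induced module
\[ \widetilde Q=\{c:\hK\to Q_0\mid c(gh)=h^{-1}c(g)\text{ for all } g\in\hK,\ h\in H\}, \]
on which $\hK$ acts by left translation, and its submodule
\[ Q=[\widetilde Q,V]=\Bigl\{c\in\widetilde Q\Bigm|\sum_{v\in V}c(vg)=0\text{ for all } g\in\hK\Bigr\}. \]
Write $\ev_g:Q\to Q_0$ for evaluation at $g$.

\begin{lemma}\label{LQ}
If $gH\neq g'H$, then $(\ev_g,\ev_{g'}):Q\to Q_0^2$ is surjective. The group $K$ acts faithfully on $Q$. As a $K$-module, $Q$ is generated by an element fixed by $\Gamma$.
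\end{lemma}
\begin{proof}
Each orbit of $V$ contains at least three clusters. So values prescribed on two clusters can be compensated on the others to make the sums vanish. This proves the first statement.

It follows that an element of $K$ acting trivially on $Q$ fixes every cluster. It therefore lies in the core of $K\cap H=\langle\sigma\rangle$ in $K$. This core is trivial, because $\sigma$ has order $p$ and does not lie in $O_p(K)=V$.

The element of $\widetilde Q$ supported on $H$ with $c(1)=1$ is fixed by $\Gamma$ and generates $\widetilde Q$ under $K$. Its projection to $Q$ has the required properties.
\end{proof}

Next we set up an index set. Let $\cT$ be the set of ordered triples $(\chi_1,\chi_2,\chi_3)$ of non-trivial homomorphisms $Q_0\to F^\times$ with $\chi_1\chi_2\chi_3=1$. Then $|\cT|\leq|Q_0|^2$. Since $|Q_0|\geq3$, every non-trivial character occurs in some triple.

\begin{itemize}
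\item A \emph{cell} is an element $\omega=(g,(\chi_1,\chi_2,\chi_3),j)$ of $\hK\times\cT\times\{1,\dots,N\}$. It belongs to the cluster $gH$ and has \emph{colour} $j$.
\item This cell has three \emph{slots} $a=(\omega,i)$, for $i=1,2,3$, and we write $a\in\omega$. The slot $a$ carries the non-trivial character $\chi_a=\chi_i\circ\ev_g$ of $Q$.
\item A \emph{link} is a pair of slots $(a,b)$ in the same cluster such that $\chi_a\chi_b=1$ and the colour of $a$ is less than that of $b$.
\end{itemize}
The group $\hK$ acts freely on cells, slots and links by left multiplication, and $\chi_{ga}(gc)=\chi_a(c)$. The characters $\chi_a$ separate the points of $Q$. By inverting a triple, we see that each slot is linked to a slot of any other prescribed colour.

We choose injective additive maps $f_\omega:F\to U$ for the cells and $f_{ab}:F\to U$ for the links. They are to satisfy $f_{g\omega}=\lambda(g)f_\omega$ and $f_{ga,gb}=\lambda(g)f_{ab}$ for $g\in\hK$, together with the following conditions, where $Y_\omega=f_\omega(F)$.
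\begin{enumerate}
\item[(C1)] Each $Y_\omega$ has trivial stabiliser in $\cN$. Cells in different $\hK$-orbits give subspaces in different $\cN$-orbits.
\item[(C2)] For any two cells $\omega,\omega'$, the sum of $Y_\omega+Y_{\omega'}$ and of the subspaces $f_{ab}(F)$, for the links joining $\omega$ and $\omega'$, is direct.
\item[(C3)] The subspaces $Y_\omega$ and $f_{ab}(F)$ together span $U$.
\end{enumerate}

There are $N|\cT|$ orbits of cells, so Proposition \ref{Psub} allows us to satisfy (C1). In particular, the $Y_\omega$ are pairwise distinct. The group $\hK$ acts freely on the pairs of cells of different colours, and such a pair is joined by at most nine links. As $N\geq11d$, condition (C2) can be met on one pair in each orbit and extended equivariantly. There are at least $\binom N2\geq N$ orbits of linked pairs. So we may assign the vectors in a basis of a complement to $\sum_\omega Y_\omega$ to different orbits, and include each vector in one of the corresponding subspaces $f_{ab}(F)$. This gives (C3).

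Let $W$ be the space of $F$-valued functions $x=(x_a)$ on the slots, and let $W_\omega$ be the subspace supported on the cell $\omega$. Denote by $a',a''$ the other two slots in the cell of $a$. For $x,y\in W$, define $\kappa(x)\in W$ by $\kappa(x)_a=x_{a'}x_{a''}$, and define elements of $U$ by
\begin{align*}
\Theta(x)&=\sum_\omega f_\omega\Bigl(\prod_{a\in\omega}x_a\Bigr), &
\langle x,y\rangle&=\sum_\omega f_\omega\Bigl(\sum_{a\in\omega}x_ay_a\Bigr),\\
\ell(x)&=\sum_{\text{links }(a,b)}f_{ab}(x_ax_b), &
h(x,y)&=\Theta(x)+\langle x,y\rangle+\ell(x).
\end{align*}
We write $\kappa(x,x')=\kappa(x+x')-\kappa(x)-\kappa(x')$, and define $\ell(x,x')$ in the same way. Both are biadditive.

Put $T=W\oplus W$. Let $c\in Q$ act on $(x,y)\in T$ by multiplying $x_a$ by $\chi_a(c)$ and $y_a$ by $\chi_a(c)^{-1}$. Let $\hK$ act on $T$ by permuting the slots. Then $h$ is $Q$-invariant, and $h(gt)=\lambda(g)h(t)$ for $g\in\hK$ and $t\in T$.

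The group $T\rtimes(Q\rtimes\hK)$ acts on the set $T\times Q\times S$ as follows. The subgroup $T$ translates the first coordinate, while $c\in Q$ and $g\in\hK$ act by
\[ c(t,c',s)=(c\cdot t,\ c+c',\ s),\qquad g(t,c',s)=(gt,\ gc',\ g(s)). \]
The subgroup $G=T\rtimes(Q\rtimes K)$ acts regularly. Let $X$ and $Z$ be two copies of $W$. We transport the action to the abelian group
\[ A=X\oplus Z\oplus Q\oplus S \]
by means of the bijection
\[ (x,y,c,s)\longmapsto\bigl(x,\ y+\kappa(x),\ c,\ s+h(x,y)\bigr). \]
The group $A$ has exponent $pq$, and its Sylow subgroups are $A_p=X\oplus Z\oplus U$ and $A_q=Q\oplus S_q$.

\begin{lemma}\label{Lbrace}
The transported action is affine. Hence $G$ defines a brace $B$ on $A$, and $\Gamma\leq\Aut(B)$. For $(\xi,\eta)\in T$ we have
\begin{equation}\label{Elin}
\bigl(\lambda(\xi,\eta)-1\bigr)(x,z,c,s)=\bigl(0,\ \kappa(\xi,x),\ 0,\ \langle\xi,z\rangle+\langle x,\eta+\kappa(\xi)\rangle+\ell(\xi,x)\bigr).
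\end{equation}
\end{lemma}
\begin{proof}
The maps $\kappa$ and $h$ are equivariant, so $Q$ and $\hK$ act on $A$ by the same formulae as before. These formulae are affine.

Under translation by $(\xi,\eta)$, the coordinate $z=y+\kappa(x)$ increases by $\kappa(\xi,x)+\eta+\kappa(\xi)$. Also
\[ \Theta(x+\xi)-\Theta(x)=\langle\xi,\kappa(x)\rangle+\langle x,\kappa(\xi)\rangle+\Theta(\xi), \]
so the last coordinate increases by
\[ h(x+\xi,y+\eta)-h(x,y)=\langle\xi,z\rangle+\langle x,\eta+\kappa(\xi)\rangle+\ell(\xi,x)+h(\xi,\eta). \]
Thus $T$ acts affinely, with linear parts given by \eqref{Elin}. Finally, $\Gamma$ fixes $0$, normalises $G$ and acts faithfully on $S$, so \eqref{Eaut} applies.
\end{proof}

Note that the subsets $Q$ and $S$ of $A$ correspond, under $a\mapsto g_a$, to the subgroups $Q$ and $K$ of $G$. Since all the $\chi_a$ are non-trivial,
\begin{equation}\label{EQ}
A_p^{\,Q}=U\qquad\text{and}\qquad[A_p,Q]=X\oplus Z.
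\end{equation}

\begin{lemma}\label{Lmod}
The following hold.
\begin{enumerate}
\item[(i)] The vectors of $A_p$ fixed by $T$ form $U$. Those fixed by $T$ modulo $U$ form $Z\oplus U$.
\item[(ii)] A left ideal containing $X$ contains $A_p$.
\item[(iii)] If $a\in A_q$ and $\lambda_a$ is trivial on $U$, then $a\in Q$. If $\lambda_a$ is trivial on $A_p$, then $a=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\kappa(\xi,x)=0$ for all $\xi$, then $x=0$. If $\langle\xi,z\rangle=0$ for all $\xi$, then $z=0$. Hence (i) follows from \eqref{Elin}.

For (ii), apply \eqref{Elin} to an element $x\in X$. By \eqref{EQ} and coprime action, the left ideal contains the two components $\kappa(\xi,x)$ and $\langle x,\eta+\kappa(\xi)\rangle+\ell(\xi,x)$ separately. The first of these span $Z$. Taking $\xi=0$ in the second gives every $Y_\omega$. Taking $\xi$ and $x$ supported on the two slots of a link then gives every $f_{ab}(F)$. Now use (C3).

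Part (iii) holds because $K$ is faithful on $U$ and $Q$ is faithful on $X$.
\end{proof}

\begin{lemma}\label{Lsimple}
The brace $B$ is simple.
\end{lemma}
\begin{proof}
Let $I$ be a non-zero ideal. If $I\cap A_p=0$, then $I\subseteq A_q$, and $I$ acts trivially on $A_p$ by \eqref{Eideal}. This contradicts Lemma \ref{Lmod}(iii). So $I\cap A_p\neq0$, and the $p$-group $T$ fixes a non-zero vector $u$ in it. By Lemma \ref{Lmod}(i) we have $u\in U$. Thus $g_u$ is a non-trivial element of $K$, and it acts non-trivially on $Q$. By \eqref{Eideal}, the $K$-module $J=I\cap Q$ is non-zero.

As $K$ is transitive on clusters, $\ev_1(J)\neq0$. This subgroup of $Q_0$ is stable under $\zeta$, so it equals $Q_0$. By transitivity again, $\ev_g(J)=Q_0$ for every $g$. Hence for each slot $a$ there is $c\in J$ with $\chi_a(c)\neq1$. Applying \eqref{Eideal} to $c$ and to the vectors of $X$ supported on $a$, we obtain $X\subseteq I$. By Lemma \ref{Lmod}(ii), $A_p\subseteq I$.

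The elements $g_u$ with $u\in U$ include all of $V$ and the copy of $\sigma_0$ in each factor of $K$. So \eqref{Eideal} shows that $I$ contains $[Q,V]=Q$, as well as $(\zeta-1)Q_0=Q_0$ in each factor of $S_q$. Therefore $I=B$.
\end{proof}

We now turn to the automorphisms.

\begin{lemma}\label{Lshape}
Let $\varphi\in\Aut(B)$. Then $\varphi$ normalises $T$, $Q$ and $K$, and restricts to an automorphism $\alpha$ of the brace $S$. The automorphism that it induces on $T$ has the form
\[ (x,y)\longmapsto(Mx,\ Px+Dy), \]
where $M,P,D:W\to W$ are additive, $M$ and $D$ are bijective, and
\begin{align}
\kappa(Mx,Mx')&=D\kappa(x,x'),\label{E1}\\
\langle Mx,Dy\rangle&=\alpha\langle x,y\rangle,\label{E2}\\
\Theta(Mx)+\langle Mx,Px\rangle+\ell(Mx)&=\alpha\bigl(\Theta(x)+\ell(x)\bigr).\label{E3}
\end{align}
\end{lemma}
\begin{proof}
A normal $p$-subgroup of $Q\rtimes K$ centralises $Q$, so it is trivial by Lemma \ref{LQ}. Hence $T=O_p(G)$, and $\varphi$ normalises $T$. By Lemma \ref{Lmod}(i), $\varphi$ preserves $U$ and $Z\oplus U$. By Lemma \ref{Lmod}(iii) it preserves $Q$. By \eqref{EQ} it therefore preserves $X\oplus Z$, and hence also $Z$.

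The group $TQV$ is the preimage of $O_p(G/TQ)$, so $\varphi$ normalises it. Its fixed vectors in $A_q$ form $S_q$. Thus $\varphi$ preserves $S=U\oplus S_q$ and normalises $K$.

Let $\tau$ be the automorphism of $T$ induced by $\varphi$. The element $t=(x,y)$ sends $0$ to $(x,y+\kappa(x),0,h(t))$, and $\varphi(t(0))=\tau(t)(0)$. Since $\varphi$ preserves both $X\oplus Z$ and $U$, we get $h(\tau t)=\alpha h(t)$. Since $\varphi$ preserves $Z$, the map $\tau$ preserves $0\oplus W$, and so it has the stated form.

Putting $y=0$ in $h(\tau t)=\alpha h(t)$ gives \eqref{E3}, and subtracting this from the general case gives \eqref{E2}. Finally, taking $y=-\kappa(x)$ shows that $\varphi$ sends $x\in X$ to
\[ \bigl(Mx,\ Px-D\kappa(x)+\kappa(Mx),\ 0,\ 0\bigr). \]
This must be additive in $x$, which is \eqref{E1}.
\end{proof}

\begin{lemma}\label{Laut}
We have $\Aut(B)=\Gamma$.
\end{lemma}
\begin{proof}
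Let $\varphi\in\Aut(B)$, with $\alpha,M,P,D$ as in Lemma \ref{Lshape}.

\medskip\noindent\textbf{Step I: reduction to $\alpha=1$.}
For $x\in W$, the set $\langle x,W\rangle$ is the sum of the $Y_\omega$ over the cells on which $x$ is non-zero. The $Y_\omega$ are distinct and have dimension $d$. So this sum has dimension $d$ exactly when $x$ is non-zero on a single cell.

By \eqref{E2}, if $0\neq x\in W_\omega$, then $Mx\in W_{\omega'}$ for a cell $\omega'$ with $\alpha(Y_\omega)=Y_{\omega'}$. Since $\alpha\in\cN$, condition (C1) shows first that $\omega'=g\omega$ for some $g\in\hK$, and then that $\alpha=g$. As $\alpha$ fixes $0$, it lies in $\Gamma$.

After composing $\varphi$ with an element of $\Gamma$, we may assume that $\alpha=1$, and we must show that $\varphi=1$. Now $\varphi$ centralises $K$, and $M$ preserves each $W_\omega$. The same argument, applied to $\langle W,y\rangle$, shows that $D$ preserves each $W_\omega$.

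\medskip\noindent\textbf{Step II: $M$ and $D$ are diagonal.}
Let $x\in W_\omega$ and $x'\in W_{\omega'}$, where $\omega\neq\omega'$. Evaluate \eqref{E3} at $x+x'$ and subtract its values at $x$ and $x'$. This gives
\[ \langle Mx,Px'\rangle+\langle Mx',Px\rangle+\ell(Mx,Mx')=\ell(x,x'). \]
The first two terms lie in $Y_\omega+Y_{\omega'}$. By (C2), for every link joining a slot $a\in\omega$ and a slot $b\in\omega'$ we have
\[ (Mx)_a(Mx')_b=x_ax'_b\quad\text{for all } x\in W_\omega,\ x'\in W_{\omega'}. \]
Every slot lies in a link. Hence there are scalars $\mu_a\in F^\times$ with $(Mx)_a=\mu_ax_a$, and $\mu_a\mu_b=1$ whenever $a$ and $b$ are linked. Equation \eqref{E2} now gives $(Dy)_a=\mu_a^{-1}y_a$, and \eqref{E1} gives $\mu_a\mu_{a'}\mu_{a''}=1$.

\medskip\noindent\textbf{Step III: $M=D=1$.}
Consider the cluster $H$. The character of each of its slots is $\chi\circ\ev_1$ for a unique non-trivial character $\chi$ of $Q_0$. Since $N\geq3$, two slots with the same character are both linked to a common slot of another colour. So $\mu_a$ depends only on $\chi$, and we write it as $\mu(\chi)$.

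By Step II, we have $\mu(\chi)\mu(\chi^{-1})=1$, and $\mu(\chi_1)\mu(\chi_2)\mu(\chi_3)=1$ for every triple in $\cT$. On putting $\mu(1)=1$, we see that $\mu$ is a homomorphism on the character group of $Q_0$.

Since $\varphi$ centralises $K$, we have $\mu_{ka}=\mu_a$ for all $k\in K$. For $k=\sigma$ this says that $\mu(\chi\circ\zeta^{-1})=\mu(\chi)$. So $\mu$ is trivial on all the characters $\chi\circ(\zeta^{-1}-1)$. As $\zeta^{-1}-1$ is invertible, $\mu$ is trivial. Finally, $K$ is transitive on clusters, so $\mu_a=1$ for every slot.

\medskip\noindent\textbf{Step IV: conclusion.}
For $c\in Q$, the automorphism $\tau(x,y)=(x,Px+y)$ of $T$ satisfies $\tau(c\cdot t)=\varphi(c)\cdot\tau(t)$. The first component gives $\chi_a(\varphi(c))=\chi_a(c)$ for all $a$. Hence $\varphi$ centralises $Q$, and $\tau$ commutes with the action of $Q$.

Equation \eqref{E3} now reads $\langle x,Px\rangle=0$. For $x\in W_\omega$ and $x'\in W_{\omega'}$ with $\omega\neq\omega'$, it gives
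\[ \langle x,Px'\rangle=-\langle x',Px\rangle\in Y_{\omega'}. \]
If $Px'$ were non-zero on $\omega$, then varying $x$ would give $Y_\omega\subseteq Y_{\omega'}$, which is false. So $P$ preserves each $W_\omega$.

Write $(Px)_a=\sum_{b\in\omega}P_{ab}(x_b)$ for $a\in\omega$, with additive maps $P_{ab}:F\to F$. From $\sum_{a\in\omega}x_a(Px)_a=0$ we get $P_{aa}=0$ and
\[ x_aP_{ab}(x_b)=-x_bP_{ba}(x_a)\quad\text{for } a\neq b. \]
Taking $x_a=1$ shows that $P_{ab}$ is $F$-linear. As $\tau$ commutes with $Q$, we have $\chi_b(c)P_{ab}=\chi_a(c)^{-1}P_{ab}$ for all $c\in Q$. But $\chi_a\chi_b$ is the inverse of the character of the third slot, which is non-trivial. Therefore $P=0$.

Thus $\varphi$ centralises $T$, $Q$ and $K$. It commutes with the transitive group $G$ and fixes $0$, so $\varphi=1$.
\end{proof}

\subsection{A generating orbit}

It remains to find the element $b_0$ used in the proof of Theorem \ref{TB}.

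\begin{lemma}\label{Lgen}
If $d$ is large enough, then $B$ is generated as a left ideal by an element fixed by $\Gamma$.
\end{lemma}
\begin{proof}
For a cluster $gH$, let $X_{gH}$ be the subspace of $X$ supported on its slots. A composition factor of this $\F_pQ$-module is non-trivial, and $\ker\ev_g$ acts trivially on it. By Lemma \ref{LQ}, we have $\ker\ev_g+\ker\ev_{g'}=Q$ when $gH\neq g'H$. So different clusters have no composition factor in common. Since $\F_pQ$ is semisimple, a left ideal which contains an element of $X$ contains its component in each $X_{gH}$.

Let $w_1,\dots,w_e$ be an $\F_p$-basis of $X_H$, so that $e=3dp\,|\Gamma|\,|\cT|\,mn$. Since $n/d\to\infty$, we have $e\leq|V_0|^{\,n-|\Gamma|}$ for large $d$. We may then choose distinct elements $k_1,\dots,k_e\in V=V_0^n$ which all have the same non-zero first coordinate and have zero in the coordinates $2,\dots,|\Gamma|$.

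The elements $\gamma k_i\gamma^{-1}$, for $\gamma\in\Gamma$ and $1\leq i\leq e$, are pairwise distinct. As $V\cap H=1$, so are the clusters $\gamma k_iH$. Put
\[ b_p=\sum_{i=1}^{e}\ \sum_{\gamma\in\Gamma}\lambda(\gamma k_i)w_i\in X. \]
This element is fixed by $\Gamma$, and its component in $X_{k_iH}$ is $\lambda(k_i)w_i$. So the left ideal that it generates contains $X_H$, and hence $X$. By Lemma \ref{Lmod}(ii) it contains $A_p$.

Let $c_0$ be the $\Gamma$-fixed generator of $Q$ from Lemma \ref{LQ}, and put $s_0=(1,\dots,1)\in S_q$. By coprime action of $V$, the left ideal generated by $c_0+s_0$ contains both $c_0$ and $s_0$. It therefore contains $Q$. Applying $\lambda(\sigma_0)-1$ in one factor to $s_0$ gives a non-zero element of that factor of $S_q$, and this element generates the factor under $\zeta$. So the left ideal contains $A_q$.

The elements $b_p$ and $c_0+s_0$ have coprime additive orders, so $b_0=b_p+c_0+s_0$ has the required properties.
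\end{proof}

\end{document}
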